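\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Do}{D^{\mathrm{o}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\spec}{\mathop{\mathrm{spec}}}

\begin{document}
\title{A short proof of bulk universality for the deformed Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $H=A_0+H_0$, where $H_0$ is a complex Ginibre matrix and $A_0$ is a general $n\times n$ matrix independent of $H_0$. Afanasiev, Shcherbina and Shcherbina showed by supersymmetry that the second correlation function of $H$ has the Ginibre limit in the bulk. We give an elementary proof under the same assumptions. Its asymptotic part rests on one Taylor expansion, the concavity of $\log\det$ and the central limit theorem. The proof covers correlation functions of all orders and gives locally uniform convergence.
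\end{abstract}

\section{Introduction}

Let $H_0$ be an $n\times n$ matrix of independent complex Gaussian entries $h_{ij}$ with $\E h_{ij}=\E h_{ij}^2=0$ and $\E|h_{ij}|^2=1/n$. Let $A_0$ be a complex $n\times n$ matrix, either non-random or independent of $H_0$. The deformed Ginibre ensemble is
\begin{equation}\label{H}
H=A_0+H_0 .
\end{equation}
Under mild conditions on $A_0$ the eigenvalues $\lambda_1,\dots,\lambda_n$ of $H$ have a limiting distribution \cite{TVK}. For a wide class of deformations its support is (see \cite{BC})
\[
D=\Big\{z:\int\lambda^{-1}d\nu_z(\lambda)\ge1\Big\},
\]
where $\nu_z$ is the limit of the normalized eigenvalue counting measures $\nu_{z,n}$ of $Y_0(z)=(A_0-z)(A_0-z)^*$. The interior $\Do$ of $D$ is called the \textit{bulk}.

Local statistics are described by the correlation functions $p_k$. We normalize them by
\begin{equation}\label{p_k}
\E\sum_{i_1,\dots,i_k\ \mathrm{distinct}}f(\lambda_{i_1},\dots,\lambda_{i_k})
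=\Big(\frac n\pi\Big)^k\int f(z_1,\dots,z_k)\,p_k(z_1,\dots,z_k)\prod_{j=1}^kd^2z_j ,
\end{equation}
so that the circular law corresponds to $p_1=1$, and we always take the continuous version of $p_k$. For $A_0=0$ Ginibre \cite{Gin} found that
\begin{equation}\label{Gin}
p_k\Big(\frac{\zeta_1}{\sqrt n},\dots,\frac{\zeta_k}{\sqrt n}\Big)
=\det\Big\{e^{-|\zeta_i|^2/2-|\zeta_j|^2/2}\sum_{l=0}^{n-1}\frac{(\zeta_i\bar\zeta_j)^l}{l!}\Big\}_{i,j=1}^k .
\end{equation}
As $n\to\infty$, this tends to $\det\{K(\zeta_i,\zeta_j)\}$ with $K(w_1,w_2)=e^{-|w_1|^2/2-|w_2|^2/2+w_1\bar w_2}$. \textit{Bulk universality} means that other ensembles have the same limit after rescaling by the local density.

For iid entries matching four Gaussian moments, universality is due to Tao and Vu \cite{TV}. Maltsev and Osman \cite{MO} removed the matching condition by analysing $A_0+\sqrt tH_0$ with small $t$ through a partial Schur decomposition, and Osman \cite{Os} extended the range of $t$. These two works assume bounds of local law type for $A_0$. In particular, $\eta\,n^{-1}\Tr(Y_0(z)+\eta^2)^{-1}$ must be of order one for $\eta$ down to a negative power of $n$, which fails already for $A_0=0$. Zhang \cite{Zh} treated (\ref{H}) for normal $A_0$ with finitely many distinct eigenvalues. General deformations were handled, for $k=2$, by Afanasiev, Shcherbina and Shcherbina \cite{ASS}. They combine Girko's formula with a supersymmetric integral for a regularized ratio of determinants, and study this integral by deforming contours in several matrix variables.

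The purpose of this paper is to give a short proof of the theorem of \cite{ASS}. The hypotheses are those of \cite{ASS}.

\medskip
\textit{Assumptions (A1)--(A3)}:
\begin{enumerate}
\item[(A1)] For some $M,d>0$ the inequality $n^{-1}\Tr A_0A_0^*<M$ holds with probability at least $1-n^{-1-d}$.
\item[(A2)] For almost every $z$ the measures $\nu_{z,n}$ converge weakly (in probability, if $A_0$ is random) to a non-random measure $\nu_z$.
\item[(A3)] For each $z\in\Do$ one can find $\varepsilon(z),d_1(z)>0$ such that, with probability $1-O(n^{-1-d})$,
\[
n^{-1}\Tr\big(Y_0(z)+\varepsilon^2(z)\big)^{-1}>1+d_1(z).
\]
\end{enumerate}

Fix $z_0\in\Do$ and put $A=A_0-z_0$, $\varepsilon=\varepsilon(z_0)$. On the event in (A3) there is a unique $u_*\in[\varepsilon,1]$ such that
\begin{equation}\label{eq_u}
n^{-1}\Tr G=1,\qquad G=(AA^*+u_*^2)^{-1}.
\end{equation}
As in \cite{ASS}, set $G_*=(A^*A+u_*^2)^{-1}$ and
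\begin{equation}\label{rho}
\begin{gathered}
g_2=n^{-1}\Tr G^2,\quad k_A=n^{-1}\Tr GA,\quad h_A=n^{-1}\Tr G^2A,\quad f_A=n^{-1}\Tr(GA)^2,\\
\rho=u_*^2\,n^{-1}\Tr GG_*+|h_A|^2/g_2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{t:1}
Assume (A1)--(A3) and let $z_0\in\Do$. Then $\rho$ converges in probability to a constant $\rho_0>0$, and for any $k\ge1$ and $\tilde M>0$, uniformly in $|\zeta_1|,\dots,|\zeta_k|\le\tilde M$,
\begin{equation}\label{t1.1}
\lim_{n\to\infty}p_k\Big(z_0+\frac{\zeta_1}{\sqrt n},\dots,z_0+\frac{\zeta_k}{\sqrt n}\Big)
=\rho_0^k\det\big\{K(\sqrt{\rho_0}\,\zeta_i,\sqrt{\rho_0}\,\zeta_j)\big\}_{i,j=1}^k .
\end{equation}
For $k=2$ the limit is $\rho_0^2\big(1-e^{-\rho_0|\zeta_1-\zeta_2|^2}\big)$.
\end{theorem}

Theorem 1.1 of \cite{ASS} is the case $k=2$ with weak convergence. When $A_0$ is random, the event on which the inequality in (A3) fails is controlled by the following bound.

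\begin{proposition}\label{p:bound}
For every non-random $A_0$, every $z_0\in\mathbb C$, $n>k$ and $|\zeta_1|,\dots,|\zeta_k|\le\tilde M$,
\[
p_k(z_0+\zeta_1/\sqrt n,\dots,z_0+\zeta_k/\sqrt n)\le Cn,
\]
where $C$ depends only on $k$ and $\tilde M$.
\end{proposition}

The closest earlier argument is that of \cite{MO}, \cite{Os}. We start from the same exact formula, in which a moment of characteristic polynomials is integrated over $k$ eigenvectors. The use of a dual $k\times k$ integral for this moment, of Fischer's inequality and of a $2\times2$ minor of the resolvent also comes from there. The simplification lies in the asymptotic analysis. In \cite{MO}, \cite{Os} the eigenvector integrals are computed by Fourier inversion, exponential concentration is proved for quadratic forms, and the integration is restricted to good events whose complements need separate estimates. (Part of that work is the price of small $t$, which we do not treat.)

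Here each eigenvector is written as the direction of a Gaussian vector. The integral over it becomes the expectation of a \textit{bounded} function, so Chebyshev's inequality and the central limit theorem suffice, and no exceptional set of eigenvectors appears. In directional statistics this change of measure is used to simulate the Bingham distribution \cite{KGM}. The tails of the dual integral are controlled by concavity, and a single Taylor expansion serves both integrals. No normalizing constant or unitary group integral has to be evaluated, since we identify the limit by comparison with $A_0=0$, a device taken from \cite{ASS}.

Section \ref{s:2} contains the exact formula, with a proof. The moment of characteristic polynomials is evaluated in Section \ref{s:3}, and the eigenvectors are integrated out in Section \ref{s:4}. Proposition \ref{p:bound} and Theorem \ref{t:1} are proved in Section \ref{s:5}. The convergence of $\rho$ is checked in the Appendix, which is the only place where (A1) and (A2) are used.

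\section{Integral representation}\label{s:2}

Until the last step of Section \ref{s:5} the matrix $A_0$ is non-random. Shifting it by a scalar, we take $z_0=0$, so that $A=A_0$. We write
\[
z_j=\zeta_j/\sqrt n,\qquad \zeta=\diag\{\zeta_1,\dots,\zeta_k\},\qquad \Delta(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j).
\]
The symbol $c_n$ stands for positive constants which depend only on $n$ and the sizes of the matrices involved. They may change from line to line, but never depend on $A$ or $\zeta$.

\subsection{Basic formulas}

Let $\Gamma_m$ be an $m\times m$ matrix of independent Gaussian entries distributed as $h_{11}$, thus of variance $1/n$ for every $m$. By $dv$ and $dU$ we denote the invariant probability measures on the complex unit sphere and on $U(k)$. We use the following standard facts.

\begin{enumerate}
\item[(a)] If $Q$ is distributed as $\Gamma_k$, then $Q=T^{1/2}U$, where $U$ has law $dU$, and $T=QQ^*$ is independent of $U$ with density $c_ne^{-n\Tr T}$ on positive definite matrices (the complex Wishart law \cite{Go}).
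\item[(b)] Let $\xi\in\mathbb C^m$ be a standard complex Gaussian vector. For any matrix $S$ the form $\xi^*S\xi$ has mean $\Tr S$ and variance $\Tr SS^*$. For $P>0$ the direction $v$ of $P^{-1/2}\xi$ has law
\begin{equation}\label{ang}
\det P\,(v^*Pv)^{-m}dv .
\end{equation}
To see this, integrate $\det P\,e^{-r^2v^*Pv}r^{2m-1}$ over $r>0$ and fix the constant by taking $P=I$.
\item[(c)] Let $S$ be a matrix split into blocks $S_{ij}$, $i,j=1,2$, with $S$ and $S_{22}$ invertible. Then $\det S_{22}=\det S\,\det(S^{-1})_{11}$ (Jacobi's identity), and the rank of $S^{-1}-0\oplus S_{22}^{-1}$ is at most the size of $S_{11}$. For any $S\ge0$ we have $\det S\le\det S_{11}\det S_{22}$ (Fischer's inequality). See \cite{HJ}.
\end{enumerate}

\subsection{The representation of $p_k$}

For an $m\times m$ matrix $B$ and a unit vector $v\in\mathbb C^m$ let $B_v=V^*BV$, where the columns of $V$ form an orthonormal basis of $v^\perp$. The choice of the basis plays no role.

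\begin{proposition}\label{p:repr}
Let $n>k$, $B_0=A$ and $B_j=(B_{j-1})_{v_j}$, where $v_j$ is a unit vector in $\mathbb C^{n-j+1}$. Then
\begin{equation}\label{repr}
p_k(z_1,\dots,z_k)=c_n|\Delta(\zeta)|^2\int\mathcal Z(B_k)\prod_{j=1}^ke^{-n|(B_{j-1}-z_j)^*v_j|^2}\,dv_k\dots dv_1,
\end{equation}
where for an $m\times m$ matrix $B$
\begin{equation}\label{Z}
\mathcal Z(B)=\E\prod_{j=1}^k|\det(B+\Gamma_m-z_j)|^2 .
\end{equation}
Moreover, if $Q$ is distributed as $\Gamma_k$, then
\begin{equation}\label{dual}
\mathcal Z(B)=\E\det\hat Q,\qquad
\hat Q=\begin{pmatrix}Q\otimes I_m&\mathcal B\\-\mathcal B^*&Q^*\otimes I_m\end{pmatrix},\qquad
\mathcal B=I_k\otimes B-n^{-1/2}\zeta\otimes I_m .
\end{equation}
\end{proposition}

Formula (\ref{repr}) is from \cite{MO}, and the method goes back to \cite{EKS}. We derive it by a Kac--Rice argument, in the spirit of \cite{Fy} and \cite{Han}. The duality (\ref{dual}) is also known, and the proof below is a form of the diffusion method of \cite{Gr}, \cite{LZ}. The basic step removes one eigenvalue.

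\begin{lemma}\label{l:KR}
Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $B+\Gamma_m$, $m\ge2$. For any measurable function $F\ge0$ of a point and an unordered $(m-1)$-tuple of points,
\begin{multline}\label{KR}
\E\sum_{i=1}^mF\big(\mu_i,\{\mu_l\}_{l\ne i}\big)=c_n\int d^2z\int dv\;e^{-n|(B-z)^*v|^2}\\
\times\E\Big\{|\det(B_v+\Gamma_{m-1}-z)|^2F\big(z,\spec(B_v+\Gamma_{m-1})\big)\Big\}.
\end{multline}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:repr}]
Apply Lemma \ref{l:KR} $k$ times to the left side of (\ref{p_k}). At step $j$ the factors $|\det(\,\cdot\,-z_i)|^2$ with $i<j$ are functions of the spectrum and are included in $F$. Each of them splits into $|z_j-z_i|^2$ and the same factor for the smaller matrix. This gives (\ref{repr}).

To prove (\ref{dual}), view $\det S$ as a polynomial in the entries of a $2km\times2km$ matrix $S$. Index its rows and columns by triples $li\alpha$ with $l\le2$, $i\le k$, $\alpha\le m$, and write $\partial_{a,b}=\partial/\partial S_{ab}$. The mean of a polynomial in independent complex Gaussians $w_a$ of variance $1/n$ and their conjugates is obtained by applying $\exp\{n^{-1}\sum\partial_{w_a}\partial_{\bar w_a}\}$ at $w=0$. The product in (\ref{Z}) is the determinant of $\hat Q$ with $Q$ replaced by $0$ and $B$ by $B+\Gamma_m$. Hence $\mathcal Z(B)$ and $\E\det\hat Q$ are the values of $e^{L_1/n}\det S$ and $e^{L_2/n}\det S$ at $S=\hat Q|_{Q=0}$, where
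\[
L_1=-\sum_{i,j,\alpha,\beta}\partial_{1i\alpha,2i\beta}\,\partial_{2j\beta,1j\alpha},\qquad
L_2=\sum_{i,j,\alpha,\beta}\partial_{1i\alpha,1j\alpha}\,\partial_{2j\beta,2i\beta}.
\]
Antisymmetry in the columns gives $\partial_{a,b}\partial_{a',b'}\det S=-\partial_{a,b'}\partial_{a',b}\det S$, so $L_1\det S=L_2\det S$. Since $L_1$ and $L_2$ commute, $L_1^p\det S=L_2^p\det S$ for all $p$, and (\ref{dual}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:KR}]
Let $S_1,\dots,S_m$ be the rows of $S=B+\Gamma_m$. Almost surely the spectrum of $S$ is simple and each eigenvalue $z$ has a unique left eigenvector of the form $y=(1,x_2,\dots,x_m)$. The other eigenvalues are those of $S_v$, where $v=y^*/|y|$. The equation $yS=zy$ reads
\[
S_1=zy-\sum_{l\ge2}x_lS_l .
\]
Fix $S_2,\dots,S_m$. The holomorphic map $(z,x)\mapsto S_1$ has partial derivatives $y$ and $e_l(z-S)$, $l\ge2$, where $e_l$ are the coordinate rows. Their determinant is that of $z-S$ acting on rows modulo $y$, namely $\det(z-S_v)$. The real Jacobian is its squared modulus. By the area formula the left side of (\ref{KR}) equals
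\[
\int d^2z\,dx\,\Big(\frac n{\pi|y|^2}\Big)^me^{-n|(B-z)^*v|^2}\,
\E\big\{|\det(S_v-z)|^2F(z,\spec S_v)\,\big|\,yS=zy\big\},
\]
the factor before the expectation being the density of $yS$ at the point $zy$. The matrix $S_v$ is independent of $v^*S$ and is distributed as $B_v+\Gamma_{m-1}$. Finally, $|y|^{-2m}dx$ is the unitarily invariant volume on the projective space, so it may be replaced by a constant times $dv$.
\end{proof}

\section{Saddle-point analysis}\label{s:3}

In Sections \ref{s:3} and \ref{s:4} we assume only that (\ref{eq_u}) has a solution $u_*\in[\varepsilon,1]$. A \textit{compression} is a matrix $B=V^*AV$, where $V$ is $n\times m$, $V^*V=I_m$ and $n-k\le m\le n$. All bounds and error terms are uniform in $A$, in its compressions and in $|\zeta_j|\le\tilde M$, for fixed $\varepsilon$, $k$, $\tilde M$. Since $\|G\|,\|G_*\|\le\varepsilon^{-2}$ and $\|G^{1/2}A\|\le1$, and since $g_2\ge1$ by the Cauchy--Schwarz inequality, all quantities in (\ref{rho}) are bounded.

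Let $G_B=(BB^*+u_*^2)^{-1}$, $G_{*B}=(B^*B+u_*^2)^{-1}$ and $\mathcal D(B)=\det(BB^*+u_*^2)$. Then $\mathcal D(B)=\det\tilde Y(B)$, where
\begin{equation}\label{tiY}
\tilde Y(B)=\begin{pmatrix}u_*&B\\-B^*&u_*\end{pmatrix},\qquad
\tilde Y(B)^{-1}=\begin{pmatrix}u_*G_B&-G_BB\\B^*G_B&u_*G_{*B}\end{pmatrix}.
\end{equation}
As $\tilde Y(B)-u_*$ is anti-Hermitian, $\|\tilde Y(B)^{-1}\|\le\varepsilon^{-1}$. In a suitable orthonormal basis of $\mathbb C^n$ the matrix $\tilde Y(B)$ is a principal submatrix of $\tilde Y(A)$. By (c), the matrices $G_B$, $G_{*B}$, $G_BB$, extended by zeros, differ from $G$, $G_*$, $GA$ by bounded matrices of rank at most $2k$. Therefore
\begin{equation}\label{stab}
\begin{gathered}
\text{replacing $A,G,G_*$ by $B,G_B,G_{*B}$ changes each}\\
\text{normalized trace in (\ref{eq_u}) and (\ref{rho}) by $O(n^{-1})$.}
\end{gathered}
\end{equation}
Define
\begin{gather*}
q(w)=-\sqrt n\,\bar k_Aw+\tfrac12\big(\bar h_A^2/g_2-\bar f_A\big)w^2,\qquad
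\phi_j=\rho|\zeta_j|^2+2\Re q(\zeta_j)-nu_*^2,\\
\mathcal I(\zeta)=\int_{U(k)}\exp\{\Tr(\zeta U\zeta^*U^*-\zeta\zeta^*)\}\,dU .
\end{gather*}
The large factors $e^{\phi_j}$ in the next statement will cancel in Section \ref{s:4}.

\begin{proposition}\label{p:saddle}
For every compression $B$,
\begin{equation}\label{as_Z}
\mathcal Z(B)=c_n\,\mathcal D(B)^k\,e^{\phi_1+\dots+\phi_k}\Big(g_2^{-k^2/2}\,\mathcal I(\sqrt\rho\,\zeta)+o(1)\Big).
\end{equation}
\end{proposition}

The proof uses the following expansion, an analogue for ordinary matrices of a computation in \cite[Section 4]{ASS}. We write $\bar q$ for the polynomial $q$ with conjugated coefficients.

\begin{lemma}\label{l:exp}
Let $B$ be a compression, let $X,Z,W$ vary in a bounded set of complex $l\times l$ matrices, $l\le k$, and put $X_0(Z,W)=(\bar h_AZ+h_AW)/g_2$,
\[
\mathcal P(X,Z,W)=\Big(u_*^2+\frac X{\sqrt n}\Big)\otimes I_m
+\Big(I_l\otimes B-\frac Z{\sqrt n}\otimes I_m\Big)\Big(I_l\otimes B^*-\frac W{\sqrt n}\otimes I_m\Big).
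\]
Then
\begin{multline}\label{exp}
\frac{\det\mathcal P(X,Z,W)}{\mathcal D(B)^l}=\exp\Big\{\sqrt n\,\Tr X-\frac{g_2}2\Tr\big(X-X_0(Z,W)\big)^2\\
+\rho\,\Tr ZW+\Tr q(Z)+\Tr\bar q(W)+O(n^{-1/2})\Big\}.
\end{multline}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:saddle}]
In (\ref{dual}) write $Q=T^{1/2}U$ and $T=u_*^2+n^{-1/2}X$ with Hermitian $X$. By (a),
\[
\mathcal Z(B)=c_n\mathcal D(B)^ke^{\sum\phi_j}\int dU\int_{X>-\sqrt nu_*^2}\Psi(X,U)\,dX,\qquad
\Psi=\frac{e^{-n\Tr T}\det\hat Q}{\mathcal D(B)^ke^{\sum\phi_j}} .
\]
The Schur complement formula gives $\det\hat Q=\det\mathcal P(X,\zeta,W)$ with
\[
W=(Q^*)^{-1}\zeta^*Q^*=T^{-1/2}U\zeta^*U^*T^{1/2}.
\]
Since $W$ is similar to $\zeta^*$, we have exactly $\Tr\bar q(W)=\sum\overline{q(\zeta_j)}$. For bounded $X$ we also have $W=U\zeta^*U^*+O(n^{-1/2})$, and Lemma \ref{l:exp} yields
\[
\Psi=\exp\Big\{-\frac{g_2}2\Tr\big(X-X_0(\zeta,U\zeta^*U^*)\big)^2+\rho\,\Tr(\zeta U\zeta^*U^*-\zeta\zeta^*)+O(n^{-1/2})\Big\}.
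\]
For any complex matrix $X_0$ the integral of $e^{-g_2\Tr(X-X_0)^2/2}$ over Hermitian $X$ is $g_2^{-k^2/2}$ times a constant depending only on $k$. Thus (\ref{as_Z}) follows once we prove, for large $n$ and on the whole domain of integration, that
\begin{equation}\label{tail}
|\Psi(X,U)|\le Ce^{-\|X\|_2/2},\qquad \|X\|_2=(\Tr X^2)^{1/2}.
\end{equation}

The diagonal blocks of $\hat Q\hat Q^*$ are $T\otimes I_m+\mathcal B\mathcal B^*$ and $U^*TU\otimes I_m+\mathcal B^*\mathcal B$. By Fischer's inequality,
\[
|\Psi|^2\le e^{\mathcal F(X)+\mathcal F_*(U^*XU)},\qquad
\mathcal F(X)=\log\frac{e^{-n\Tr T}\det(T\otimes I_m+\mathcal B\mathcal B^*)}{\mathcal D(B)^ke^{\sum\phi_j}},
\]
where $\mathcal F_*$ is defined in the same way with $\mathcal B^*\mathcal B$. The function $\mathcal F$ is concave on the convex set $X>-\sqrt nu_*^2$. By Lemma \ref{l:exp} with $Z=\zeta$, $W=\zeta^*$, on bounded sets
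\[
\mathcal F(X)=-\frac{g_2}2\|X-X_1\|_2^2+o(1),
\]
where $X_1=X_0(\zeta,\zeta^*)$ is Hermitian and bounded. As $g_2\ge1$, for large $n$ the values of $\mathcal F$ on the sphere $\|X-X_1\|_2=2$ are below $\mathcal F(X_1)-1$. Concavity along rays from $X_1$ then gives $\mathcal F(X)\le C-\|X\|_2/2$ everywhere.

Replacing $A,B,\zeta$ by their adjoints preserves $u_*$, $g_2$, $\rho$, $\mathcal D(B)$ and conjugates $k_A$, $h_A$, $f_A$, because $GA=AG_*$. So it preserves each $\phi_j$ and turns $\mathcal F$ into $\mathcal F_*$. Hence $\mathcal F_*$ obeys the same bound, and (\ref{tail}) is proved.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exp}]
Let $R=G_B^{1/2}BG_B^{1/2}$, so that $\|R\|\le\varepsilon^{-1}$. Multiplying $\mathcal P$ on both sides by $I_l\otimes G_B^{1/2}$, we obtain $1+\Theta$ with
\begin{equation}\label{Theta}
\Theta=n^{-1/2}\big(X\otimes G_B-Z\otimes R^*-W\otimes R\big)+n^{-1}ZW\otimes G_B .
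\end{equation}
Since $\|\Theta\|=O(n^{-1/2})$, the left side of (\ref{exp}) is $\exp\{\Tr\Theta-\frac12\Tr\Theta^2+O(n^{-1/2})\}$. The identity $B^*G_BB=1-u_*^2G_{*B}$ gives $\Tr R^*R=\Tr G_B-u_*^2\Tr G_BG_{*B}$. Hence by (\ref{stab}), up to errors $O(n^{-1/2})$,
\begin{align*}
\Tr\Theta&=\sqrt n\,\Tr(X-\bar k_AZ-k_AW)+\Tr ZW,\\
\tfrac12\Tr\Theta^2&=\tfrac12\Tr(g_2X^2+\bar f_AZ^2+f_AW^2)-\Tr X(\bar h_AZ+h_AW)+\Big(1-\frac{u_*^2}n\Tr GG_*\Big)\Tr ZW .
\end{align*}
Subtracting and completing the square in $X$ gives (\ref{exp}).
\end{proof}

\section{Universal form of the representation}\label{s:4}

We now integrate over $v_k,\dots,v_1$ in (\ref{repr}). The result depends on $A$ only through $\rho$.

\begin{proposition}\label{p:univ}
With $\Phi(\zeta)=|\Delta(\zeta)|^2\,\mathcal I(\zeta)$ we have
\begin{equation}\label{univ}
p_k(z_1,\dots,z_k)=c_n\big(\rho^k\,\Phi(\sqrt\rho\,\zeta)+o(1)\big).
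\end{equation}
\end{proposition}

The reason is that each integration lowers the power of $\mathcal D$ by one and removes one factor $e^{\phi_j}$.

\begin{lemma}\label{l:sphere}
For every compression $B$ and $1\le j\le k$,
\begin{equation}\label{sphere}
\int e^{-n|(B-z_j)^*v|^2}\,\mathcal D(B_v)^j\,dv=e^{-n-\phi_j}\,\mathcal D(B)^{j-1}\big(g_2^{j-1/2}\rho^j+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:univ}]
Insert (\ref{as_Z}) into (\ref{repr}) and apply Lemma \ref{l:sphere} with $B=B_{j-1}$ for $j=k,k-1,\dots,1$. The error terms are uniform in the vectors and are integrated against positive weights, so they remain $o(1)$. All factors $\mathcal D$ and $e^{\phi_j}$ disappear, and
\[
p_k=c_n|\Delta(\zeta)|^2\Big(g_2^{-k^2/2}\,\mathcal I(\sqrt\rho\,\zeta)\prod_{j=1}^kg_2^{j-1/2}\rho^j+o(1)\Big).
\]
The powers of $g_2$ cancel, and $\rho^{k(k+1)/2}|\Delta(\zeta)|^2=\rho^k|\Delta(\sqrt\rho\,\zeta)|^2$.
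\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sphere}]
Let $x=X_0(\zeta_j,\bar\zeta_j)=2\Re(\bar h_A\zeta_j)/g_2$ and $t=u_*^2+x/\sqrt n$. For large $n$,
\[
P:=(B-z_j)(B-z_j)^*+t=\mathcal P(x,\zeta_j,\bar\zeta_j)>0,
\]
and Lemma \ref{l:exp} with $l=1$ gives $e^{-nt}\det P=\mathcal D(B)e^{\phi_j+o(1)}$. We have $P^{-1}=G_B^{1/2}(1+\Theta)^{-1}G_B^{1/2}$ with $\Theta$ from (\ref{Theta}). By (\ref{stab}) and the choice of $x$,
\[
n^{-1}\Tr G_B\Theta=n^{-1/2}(g_2x-\bar h_A\zeta_j-h_A\bar\zeta_j)+O(n^{-1})=O(n^{-1}).
\]
Therefore
\begin{equation}\label{P}
\|P^{-1}-G_B\|=O(n^{-1/2}),\qquad n^{-1}\Tr P^{-1}=1+O(n^{-1}).
\end{equation}

Now let $v$ be the direction of $P^{-1/2}\xi$, as in (b), and put $s=v^*Pv$, $\delta=\mathcal D(B_v)/\mathcal D(B)$. Since $|(B-z_j)^*v|^2=s-t$, formula (\ref{ang}) shows that the left side of (\ref{sphere}) is equal to
\[
e^{-n}\,\frac{\mathcal D(B)^j}{e^{-nt}\det P}\;\E\big\{s^me^{n(1-s)}\delta^j\big\}.
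\]
It remains to prove that
\begin{equation}\label{goal}
\E\big\{s^me^{n(1-s)}\delta^j\big\}=g_2^{-1/2}(g_2\rho)^j+o(1).
\end{equation}
To get uniformity it is enough to check this along every sequence of data $(A,B,\zeta_j)$, $n\to\infty$, for which the bounded quantities $g_2$ and $\rho$ converge.

Both factors under the expectation are bounded. Indeed,
\[
s^me^{n(1-s)}=(se^{1-s})^me^{(n-m)(1-s)}\le e^k .
\]
By Jacobi's identity, $\delta$ is the determinant of the $2\times2$ block of $\tilde Y(B)^{-1}$ corresponding to the vectors $(v,0)$ and $(0,v)$, so by (\ref{tiY})
\[
\delta=u_*^2(v^*G_Bv)(v^*G_{*B}v)+|v^*G_BBv|^2\le\varepsilon^{-2}.
\]
Thus we only need the limits of the two factors in distribution.

For any non-random $S$ of bounded norm, (b), (\ref{P}) and Chebyshev's inequality give
\[
v^*Sv=\frac{n^{-1}\xi^*P^{-1/2}SP^{-1/2}\xi}{n^{-1}\xi^*P^{-1}\xi}=n^{-1}\Tr SG_B+o(1)
\]
in probability. Together with (\ref{stab}) this yields, in probability,
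\[
\delta=u_*^2g_2\,n^{-1}\Tr GG_*+|h_A|^2+o(1)=g_2\rho+o(1).
\]
Next,
\[
\sqrt n\,(1-s)=\frac{n^{-1/2}\xi^*(P^{-1}-1)\xi}{n^{-1}\xi^*P^{-1}\xi}.
\]
The denominator tends to $1$ in probability. In the eigenbasis of $P$ the numerator is a sum of independent standard exponential variables with coefficients $O(n^{-1/2})$. By (\ref{P}) its mean is $o(1)$ and its variance is $g_2-1+o(1)$. By the central limit theorem $\sqrt n(1-s)$ converges in distribution to a centered real Gaussian $\gamma$ of variance $\lim g_2-1$, possibly zero. Hence $s^me^{n(1-s)}$ converges in distribution to $e^{-\gamma^2/2}$. Since $\E e^{-\gamma^2/2}=\lim g_2^{-1/2}$, bounded convergence gives (\ref{goal}).
\end{proof}

\section{Proof of the main results}\label{s:5}

\subsection{Proof of Proposition \ref{p:bound}}

Here $A$ is arbitrary. The argument is a one-particle version of the isotropic averaging used by Thoma \cite{Th} for Coulomb gases. Let $r=\tilde M+1$, and let $N_r$ be the number of eigenvalues of $H$ with $\sqrt n|\lambda_i|\le r$. For $z=w/\sqrt n$,
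\begin{equation}\label{hol}
e^{-n|(B-z)^*v|^2}=e^{-|w|^2}\,\big|e^{\sqrt n\,w\,v^*B^*v-n|B^*v|^2/2}\big|^2 .
\end{equation}
So by (\ref{repr}) and (\ref{Z}) the function $e^{\sum|\zeta_j|^2}p_k$ is an average of squared moduli of entire functions of $\zeta_1,\dots,\zeta_k$. The sub-mean value inequality on a unit polydisc and (\ref{p_k}) give
\begin{equation}\label{sub}
p_k(z_1,\dots,z_k)\le e^{kr^2}\,\E N_r^k,\qquad |\zeta_j|\le\tilde M .
\end{equation}

Suppose that $f(w)=f_1(w)\prod_{i=1}^l(w-a_i)$, where $f_1$ is entire and $|a_i|\le r$. Circular means of $|f_1|^2$ do not decrease with the radius, and so
\[
\int_{|w|\le r}|f|^2d^2w\le(2r)^{2l}\int_{5r\le|w|\le6r}|f_1|^2d^2w\le4^{-l}\int_{|w|\le6r}|f|^2d^2w .
\]
Consequently,
\begin{equation}\label{zeros}
4^l\int_{|w|\le r}e^{-|w|^2}|f|^2d^2w\le e^{36r^2}\int_{|w|\le6r}e^{-|w|^2}|f|^2d^2w .
\end{equation}
Take $B=A$ in (\ref{KR}) and fix $v$ and $\Gamma_{n-1}$. By (\ref{hol}) the weight multiplying $F$ is $e^{-|w|^2}|f(w)|^2$ with $f$ of the above form, where $l$ is the number of eigenvalues of $A_v+\Gamma_{n-1}$ in the disc $\sqrt n|z|\le r$. Average (\ref{zeros}) over $v$ and $\Gamma_{n-1}$, and use (\ref{KR}) with $F=4^l\mathbf 1_{|w|\le r}$ on the left and $F=\mathbf 1_{|w|\le6r}$ on the right. We get
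\[
\E\{N_r4^{N_r-1}\}\le e^{36r^2}\E N_{6r}\le e^{36r^2}n .
\]
Thus $\E N_r^k\le Cn$, and (\ref{sub}) completes the proof. \qed

\subsection{Proof of Theorem \ref{t:1}}

The constants $c_n$ and the function $\Phi$ in (\ref{univ}) do not depend on $A$, so they can be found from the case $A=0$. There $u_*=\rho=1$, and (\ref{Gin}) gives
\[
c_n\big(\Phi(\zeta)+o(1)\big)\to\det\{K(\zeta_i,\zeta_j)\}_{i,j=1}^k\qquad\text{for every }\zeta .
\]
Since $\mathcal I(0)=1$, the function $\Phi$ is not identically zero. Hence $c_n$ has a finite limit $c$, and $c\,\Phi(\zeta)=\det\{K(\zeta_i,\zeta_j)\}$. Proposition \ref{p:univ} now reads
\begin{equation}\label{final}
p_k\Big(z_0+\frac{\zeta_1}{\sqrt n},\dots,z_0+\frac{\zeta_k}{\sqrt n}\Big)
=\rho^k\det\big\{K(\sqrt\rho\,\zeta_i,\sqrt\rho\,\zeta_j)\big\}_{i,j=1}^k+o(1),
\end{equation}
uniformly in $|\zeta_j|\le\tilde M$ and in all non-random $A_0$ with $u_*\ge\varepsilon$.

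Finally, let $A_0$ satisfy (A1)--(A3). Then $p_k$ is the mean of the correlation function conditioned on $A_0$. By Proposition \ref{p:bound}, the complement of the event in (A3) contributes $O(n\cdot n^{-1-d})=o(1)$. On the event itself (\ref{final}) holds and $\rho$ is bounded. By Lemma \ref{l:rho} below, $\rho\to\rho_0>0$ in probability. Taking the expectation of (\ref{final}) on this event gives (\ref{t1.1}), uniformly in $|\zeta_j|\le\tilde M$. \qed

\section{Appendix}

\begin{lemma}\label{l:rho}
Under (A1)--(A3), for $z_0\in\Do$ the quantity $\rho$ of (\ref{rho}) converges in probability to a positive constant.
\end{lemma}

\begin{proof}
All limits are in probability. Put $\mathcal L_n(z,t)=n^{-1}\log\det(Y_0(z)+t)$ for $t>0$. As in (\ref{tiY}), the determinant is that of a matrix which is affine in $\sqrt t,z,\bar z$ and whose inverse has norm at most $t^{-1/2}$. So for any $t_0>0$ each derivative of $\mathcal L_n$ of positive order is bounded on $t\ge t_0$, uniformly in $n$, $z$ and $A_0$.

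On the event in (A1) we have $\int\lambda\,d\nu_{z,n}\le2M+2|z|^2$. Hence (A2) implies that $\mathcal L_n(z,t)\to\int\log(\lambda+t)\,d\nu_z(\lambda)$ for almost all $z$ and all $t>0$. The bounds on derivatives extend the convergence to all $z$, and allow us to approximate derivatives by finite differences uniformly in $n$. Thus $\mathcal L_n$ converges locally uniformly, with all derivatives, to a smooth non-random function $\mathcal L$.

Equation (\ref{eq_u}) says that $\partial_t\mathcal L_n(z_0,u_*^2)=1$. The inequalities $\partial_t\mathcal L_n\le1/t$ and $\partial_t^2\mathcal L_n\le-(\partial_t\mathcal L_n)^2$ pass to the limit, and $\partial_t\mathcal L(z_0,\varepsilon^2)>1$ by (A3). So $\partial_t\mathcal L(z_0,\cdot)$ takes the value $1$ at exactly one point $t_*$, its slope there is at most $-1$, and $u_*^2\to t_*$. Direct differentiation gives, at the point $(z_0,u_*^2)$,
\[
\partial_t^2\mathcal L_n=-g_2,\qquad \partial_t\partial_{\bar z}\mathcal L_n=h_A,\qquad \partial_z\partial_{\bar z}\mathcal L_n=u_*^2\,n^{-1}\Tr GG_* .
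\]
Therefore $\rho$ converges to a constant $\rho_0$. The eigenvalues of $GG_*$ are positive, and the inequality of arithmetic and geometric means gives
\[
\rho\ge u_*^2(\det GG_*)^{1/n}=u_*^2e^{-2\mathcal L_n(z_0,u_*^2)}.
\]
Hence $\rho_0\ge t_*e^{-2\mathcal L(z_0,t_*)}>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} I. Afanasiev, M. Shcherbina, T. Shcherbina, Universality of the second correlation function of the deformed Ginibre ensemble, arXiv:2405.00617.

\bibitem{BC} C. Bordenave, M. Capitaine, Outlier eigenvalues for deformed i.i.d. random matrices, Comm. Pure Appl. Math. 69 (2016), 2131--2194.

\bibitem{EKS} A. Edelman, E. Kostlan, M. Shub, How many eigenvalues of a random matrix are real?, J. Amer. Math. Soc. 7 (1994), 247--267.

\bibitem{Fy} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{Gin} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, J. Math. Phys. 6 (1965), 440--449.

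\bibitem{Go} N. R. Goodman, Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction), Ann. Math. Statist. 34 (1963), 152--177.

\bibitem{Gr} J. Grela, Diffusion method in random matrix theory, J. Phys. A 49 (2016), 015201.

\bibitem{Han} Y. Han, Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices, arXiv:2612.04018.

\bibitem{HJ} R. A. Horn, C. R. Johnson, Matrix Analysis, 2nd ed., Cambridge University Press, 2013.

\bibitem{KGM} J. T. Kent, A. M. Ganeiber, K. V. Mardia, A new method to simulate the Bingham and related distributions in directional data analysis with applications, arXiv:1310.8110.

\bibitem{LZ} D.-Z. Liu, L. Zhang, Phase transition of eigenvalues in deformed Ginibre ensembles, arXiv:2204.13171.

\bibitem{MO} A. Maltsev, M. Osman, Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries, arXiv:2310.11429.

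\bibitem{Os} M. Osman, Bulk universality for sparse complex non-Hermitian random matrices, arXiv:2508.03631.

\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, Ann. Probab. 43 (2015), 782--874.

\bibitem{TVK} T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M. Krishnapur), Ann. Probab. 38 (2010), 2023--2065.

\bibitem{Th} E. Thoma, Overcrowding and separation estimates for the Coulomb gas, arXiv:2210.05902.

\bibitem{Zh} L. Zhang, Bulk universality for deformed GinUEs, arXiv:2403.16120.

\end{thebibliography}

\end{document}
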